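\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\BZ}{{\bf Z}}
\newcommand{\BR}{{\bf R}}
\newcommand{\BC}{{\bf C}}
\newcommand{\BS}{{\bf S}}
\newcommand{\BT}{{\bf T}}
\newcommand{\X}{{\bf X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Lorentzian manifolds with nilpotent holonomy]{Classification of closed conformally flat Lorentzian manifolds with nilpotent holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
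\maketitle

\section{Introduction}

A semi-Riemannian metric is \emph{conformally flat} if, near each point, some positive function rescales it to a flat metric. In dimension at least three, Liouville's theorem provides a conformally flat manifold $M$ with a \emph{developing map} $\delta\colon\tM\to\X$, a conformal local diffeomorphism from the universal cover to a simply connected model space. It is equivariant for a representation of $\pi_1(M)$, whose image $\Gamma$ we call the \emph{holonomy}. One would like to recover $M$ from algebraic information about $\Gamma$. In Riemannian signature, W.~Goldman did so for nilpotent groups:

\begin{theorem}[{\cite[Thm A]{goldman}}]
A closed, conformally flat Riemannian manifold of dimension $n\geq3$ with virtually nilpotent holonomy has a finite cover which is the round sphere, a flat torus, or a Hopf manifold.
\end{theorem}

Goldman proposed the problem of finding the Lorentzian analogue (see \cite[\S1.1]{lm}). R.~Lee and K.~Melnick \cite{lm} solved it for \emph{unipotent} holonomy. They showed that $\delta$ is then a diffeomorphism onto one of four domains, and that $M$ is finitely covered by $\BS^{n-1}\times\BS^1$ or by a nilmanifold. In particular $M$ is \emph{Kleinian}, that is, a quotient of an open subset of $\X$.

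Here we solve the problem for all virtually nilpotent holonomy groups. Three things happen that do not happen for unipotent groups. There are infinitely many developing images in each dimension, the topological type $\BS^{n-2}\times\BT^2$ appears, and in dimension three there are structures which are not Kleinian.

The Lorentzian model $\X\cong\BS^{n-1}\times\BR$ is the universal cover of the Einstein universe, the projectivized null cone of
$$q(x,y,z)=2x_0y_0+2x_1y_1+|z|^2,\qquad x,y\in\BR^2,\quad z\in\BR^{n-2}.$$
It contains the two disjoint photons $\Delta^+=\{y=0\}$ and $\Delta^-=\{x=0\}$. The argument of $x$ lifts to a fibration $\theta\colon\X\setminus\Delta^-\to\BR$. For an interval $J$, put
$$W=\X\setminus(\Delta^+\cup\Delta^-),\qquad W_J=W\cap\theta^{-1}(J).$$
The components $P_i$, $i\in\BZ$, of $\{x_0\neq0\}$ are Minkowski patches, and $P_i$ is separated from $P_{i+1}$ by a lightlike cylinder $S_i$. Details are in \S\ref{sec.geom}. Manifolds are assumed connected, and between manifolds $\cong$ denotes diffeomorphism.

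\begin{theorem}\label{mainthm}
Let $M$ be a closed, conformally flat Lorentzian manifold of dimension $n\geq3$. Suppose that its holonomy is virtually nilpotent or, more generally, that the Zariski closure of its holonomy in $\OO(n,2)$ has polynomial growth. After passing to a finite cover of $M$ and composing $\delta$ with a conformal transformation of $\X$, one of the following holds:
\begin{enumerate}
\item $\delta$ is a diffeomorphism onto $\X$, and $M\cong\BS^{n-1}\times\BS^1$.

\item $\delta$ is a diffeomorphism onto a relatively compact domain $\Omega$, the holonomy is generated by one element $h$, and $M\cong\BS^{n-1}\times\BS^1$. According as $h$ has $0$, $1$, or $2$ eigenvalues of modulus greater than one, counted with multiplicity, $\Omega$ is
\begin{enumerate}
\item $P_0\cup S_0\cup P_1$;
\item a homothety domain (Definition \ref{def.homothety}); or
\item a capped domain (Definition \ref{def.capped}).
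\end{enumerate}

\item $n\geq4$, and $\delta$ is a diffeomorphism onto $W_J$, where $J$ is $\BR$, $(0,\pi)$, or $(0,\pi/2)$. Here $\Gamma\cong\BZ^2$ and $M\cong\BS^{n-2}\times\BT^2$.

\item $\delta$ is a diffeomorphism onto $P_0$, or $n$ is even and $\delta$ is a diffeomorphism onto $\X\setminus\Delta^-$. Here $M$ is a nilmanifold of degree at most $3$.

\item $n=3$ and $M\cong\BT^3$. Either $\delta$ is the universal covering of $W$, or $M$ is a word torus (Definition \ref{def.word}).
\end{enumerate}
Each domain in this list, and each periodic word in (5), occurs.
\end{theorem}

The domains found in \cite{lm} are those in (1), (2a), and (4). The theorem applies in particular whenever $\pi_1(M)$ is virtually nilpotent. Its topological content is the following.

\begin{corollary}\label{cor.top}
A closed, conformally flat Lorentzian manifold of dimension $n\geq3$ with virtually nilpotent holonomy is finitely covered by $\BS^{n-1}\times\BS^1$, by $\BS^{n-2}\times\BT^2$, or by a nilmanifold of degree at most $3$. Unless it is finitely covered by $\BT^3$, its developing map is injective and it is Kleinian.
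\end{corollary}

The exception for $\BT^3$ is necessary, and ``nilpotent'' cannot be weakened to ``solvable'':

\begin{theorem}\label{thm.sharp}
\begin{enumerate}
\item There is a conformally flat Lorentzian structure on $\BT^3$ with abelian holonomy whose developing map is not a covering of its image. It is therefore not Kleinian.
\item There is a closed, conformally flat Lorentzian $4$-manifold with discrete solvable holonomy which is not Kleinian and has no finite cover in the list of Corollary \ref{cor.top}.
\end{enumerate}
\end{theorem}

We do not classify the structures with solvable holonomy.

The proof of Theorem \ref{mainthm} does not rely on the unipotent classification. It begins by making a connected group containing the linear holonomy act on $\tM$. This step descends from the completeness argument of Fried, Goldman, and Hirsch \cite[Thm 6.8]{fgh}, which is also the source of a key proposition in \cite{lm}. Benoist \cite{benoist.nil} lifted nilpotent actions in this way for projective manifolds, and our chambers play the role of his bricks. The word tori are Lorentzian counterparts of the projective tori of Sullivan--Thurston \cite{st} and Benoist \cite{benoist.tores}. Quotients of the complement of two photons belong to Frances's theory of Lorentzian Kleinian groups \cite{frances.kleinian}, and the first examples in (2a) are also his \cite[Sec 7.6.3]{frances.these}.

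\section{Preliminary definitions and results}\label{sec.prelims}

\subsection{The Einstein universe and its universal cover}\label{sec.geom}

General references are \cite{primer,frances.these}. Let $E\cong\BS^{n-1}\times\BS^1$ be the space of null rays of $q$. Its universal cover is $\X=\BS^{n-1}\times\BR$, with the conformal class of $g_{\BS^{n-1}}-dt^2$. The map $\alpha(p,t)=(-p,t+\pi)$ lifts $-\mathrm{Id}$, and $\zeta=\alpha^2$ generates the deck group of $\X\to E$. The conformal group of $\X$ consists of the lifts of elements of $\OO(n,2)$. The lifts of elements of $G=\SO^0(n,2)$ form a connected subgroup $\tG$ of finite index, which commutes with $\alpha$. We always assume $\Gamma<\tG$, and write $\bar\Gamma$ for its image in $G$.

Signs and ratios of the coordinates make sense on $E$, on $\X$, and, through $\delta$, on $\tM$. A subset of $\X$ is \emph{bounded} if it is relatively compact. Put $K=\SO(n-2)$.

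\subsubsection{A pair of photons}

The group $\GL^+(2,\BR)\times K$ acts by $(x,y,z)\mapsto(gx,g^{-T}y,kz)$. Denote by $\phi^r$ and $\rho^r$ the flows on $\X$ given by the scalars $e^r$ and by the rotations. Let
$$A=\left\{\begin{pmatrix}e^r&0\\0&e^s\end{pmatrix}\right\},\qquad
A'=\left\{e^r\begin{pmatrix}1&s\\0&1\end{pmatrix}\right\}.$$
Normalize $|x|=1$ and set $v=x_0y_1-x_1y_0$. Then $(\theta,v,z)$ identifies $\X\setminus\Delta^-$ with $\BR\times\BR^{n-1}$, and $\Delta^+$ with $\BR\times\{0\}$. In these coordinates,
\begin{equation}\label{eq.flows}
\rho^r(\theta,v,z)=(\theta+r,v,z),\qquad \phi^r(\theta,v,z)=(\theta,e^{-2r}v,e^{-r}z).
\end{equation}
Thus $W\cong\BR^2\times\BS^{n-2}$, with $\rho$ and $\phi$ translating the first factor.

Symmetrically, the argument of $(-y_1,y_0)$ lifts to $\eta\colon\X\setminus\Delta^+\to\BR$. A matrix $g$ acts on $(-y_1,y_0)$ by $g/\det g$, so it transforms $\theta$ and $\eta$ in the same way. Since $|z|^2=2|x||y|\sin(\theta-\eta)$, we can choose the lift so that
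\begin{equation}\label{eq.strip}
(\theta,\eta)(W)=\{0\leq\theta-\eta\leq\pi\}.
\end{equation}

\subsubsection{Minkowski patches}

Write $w=(x_1,y_1,z)\in\BR^{n-1,1}$. The flow $\psi^r(x_0,y_0,w)=(e^rx_0,e^{-r}y_0,w)$ commutes with the action of $\SO^0(n-1,1)$ on $w$. In the latter group, let $\SO(n-1)$ be the stabilizer of a timelike vector, and let $R=K\ltimes\BR^{n-2}$ be the stabilizer of the null vector $\xi=(0,1,0)$. An element $(k,u)\in R$ acts by
\begin{equation}\label{eq.R}
(x_1,y_1,z)\mapsto\left(x_1,\ y_1-u\cdot kz-\tfrac12x_1|u|^2,\ kz+x_1u\right).
\end{equation}

The patch $P_i=\{|\theta-i\pi|<\pi/2\}$ is bounded, and $w/x_0$ identifies it with Minkowski space. The lightcone $\{x_0=0\}$ consists of a discrete set of \emph{vertices}, where $w=0$, and the cylinders $S_i\cong\BS^{n-2}\times\BR$. We have $S_i\setminus\Delta^-=\{\theta=i\pi+\pi/2\}\cong\BR^{n-1}$. The boundary of $P_i$ consists of $S_{i-1}$, $S_i$, and three vertices. The translation of Minkowski space by $u\in\BR^n$ extends to an element of $G$, which acts on the cylinders by $y_0\mapsto y_0-\langle u,w\rangle$.

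\subsection{Subgroups of polynomial growth}

By \cite{guivarch}, a connected Lie group has polynomial growth if and only if all eigenvalues of its adjoint representation have modulus one. This holds for the identity component of the Zariski closure of a virtually nilpotent group. Let $\mathrm{Heis}$ be the unipotent radical of the stabilizer of $\Delta^-$. It is transitive on each fiber of $\theta$.

\begin{proposition}\label{prop.list}
Under the hypothesis of Theorem \ref{mainthm}, a finite-index subgroup of $\bar\Gamma$ is conjugate in $\OO(n,2)$ into one of the groups
$$\begin{array}{lll}
N_1=\SO(n)\times\SO(2), & N_2=(\SO(2)\times K)\ltimes\mathrm{Heis}, & \\
N_3=\SO(n-1)\ltimes\BR^n, & N_4=R\ltimes\BR^n, & \\
N_5=\BC^*\times K, & N_6=A\times K, & N_7=A'\times K,\\
N_8=\{\psi^r\}\times\SO(n-1), & N_9=\{\psi^r\}\times R. &
\end{array}$$
\end{proposition}

\begin{proof}
By the eigenvalue criterion and the Levi decomposition, the identity component of the Zariski closure is $A_0\times(C\ltimes U)$, with $A_0$ a connected split torus, $C$ compact and connected, and $U$ unipotent. We use the theorem of Borel and Tits \cite{bt}: a unipotent subgroup of a real reductive group lies in the unipotent radical of a parabolic subgroup containing its normalizer. If $A_0=1$, the four conjugacy classes of parabolic subgroups of $G$, counting $G$ itself, give $N_1,\dots,N_4$.

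Otherwise, conjugate $A_0$ into $A$. If it contains a regular element, its connected centralizer is $N_6$. If not, it is conjugate to $\{\phi^r\}$ or to $\{\psi^r\}$. Then $C\ltimes U$ lies in $\SL(2,\BR)\times K$ or in $\SO^0(n-1,1)$, respectively. The same theorem gives $N_5$ or $N_7$ in the first case, and $N_8$ or $N_9$ in the second.
\end{proof}

From now on $\bar\Gamma<N$, where $N$ is one of these nine groups. Except for $N_1$, $N_2$, and $N_5$, the group $N$ fixes a point of $E$. It then lifts isomorphically to $\tG$, and its full preimage is $\langle\zeta\rangle\times N$.

\subsection{Lifting actions and paths}

We use some elementary facts without further comment. A local diffeomorphism which is injective on a dense open set is injective. Two continuous sections of $\delta$ over a connected set agree if they agree at one point, and a section over a submanifold extends to a neighborhood. Suppose a connected group acts on $\tM$ and on $\X$, with $\delta$ equivariant. Then each component of the preimage of an orbit is an orbit and covers it, sections over invariant sets are equivariant, and a connected subgroup fixing $\delta(p)$ also fixes $p$.

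Fix a Riemannian metric on $M$ and lift it to a complete metric on $\tM$.

\begin{proposition}\label{prop.action}
The universal cover of $N$ acts on $\tM$, and $\delta$ is equivariant.
\end{proposition}

\begin{proof}
By Palais's theorem \cite{palais}, a finite-dimensional Lie algebra of complete vector fields integrates to an action of the simply connected group. It is therefore enough to show that $\delta^*Y$ is complete for each $Y\in\mathfrak n$. There is a chain of ideals of $\mathfrak n$ on whose successive quotients $N$ acts through compact groups, namely the central series of the unipotent radical followed by $\mathfrak n$. Let $\mathfrak h'\subset\mathfrak h$ be consecutive terms, and assume inductively that the simply connected group $H'$ of $\mathfrak h'$ acts on $\tM$.

The linear sections $\mathfrak h/\mathfrak h'\to\mathfrak h$ form an affine space. A partition of unity on $M$ thus gives a smooth, $\pi_1(M)$-equivariant family of such sections $s_p$, $p\in\tM$. The map
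$$\tM\times\mathfrak h/\mathfrak h'\to T\tM,\qquad (p,\bar Y)\mapsto\big(\delta^*s_p(\bar Y)\big)(p)$$
is equivariant. Because $M$ is compact and $\mathfrak h/\mathfrak h'$ has an invariant norm, each $Y\in\mathfrak h$ gives in this way a bounded, hence complete, vector field on $\tM$.

Let $c\colon\BR\to\tM$ be one of its integral curves. Then $\delta c(t)=g(t)\delta c(0)$, where $g(t)\in\tG$ solves $g'g^{-1}=s_{c(t)}(\bar Y)\in Y+\mathfrak h'$ with $g(0)=1$. As $\mathfrak h'$ is an ideal, $\Ad(g(t))Y\in Y+\mathfrak h'$. Hence $k(t)=g(t)\exp(-tY)$ satisfies
$$k'k^{-1}=g'g^{-1}-\Ad(g)Y\in\mathfrak h',$$
and it lifts to a path in $H'$. The path $k(t)^{-1}c(t)$ is defined for all $t$ and develops to $\exp(tY)\delta c(0)$. So $\delta^*Y$ is complete.
\end{proof}

The next lemma is a form of the classical fact that a developing map is a covering over a domain of equicontinuity; compare \cite{kp}.

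\begin{lemma}\label{lem.equi}
Let $O\subset\X$ be open. Suppose that each compact subset of $O$ admits a constant $c>0$ with $|gu|\geq c\|g\||u|$ for all $g\in N$ and all null vectors $u$ representing its points. Then each component of $\delta^{-1}(O)$ covers a component of $O$.
\end{lemma}

\begin{proof}
Give $E$, and so $\X$, the metric induced from the unit sphere of $\BR^{n+2}$. Along the compact set, all elements of $\Gamma$ have derivative of norm at most $1/c$. Choose a compact $F\subset\tM$ meeting every $\pi_1(M)$-orbit, and $c'$ with $|V|\leq c'|\delta_*V|$ for all tangent vectors $V$ along $F$. Moving an arbitrary vector $V$ over the given compact set into $F$, we find $|V|\leq(c'/c)|\delta_*V|$. Partial lifts of a smooth compact path in $O$ therefore have bounded length, and the path lifts entirely.
\end{proof}

\subsection{Recognizing the quotients}

\begin{lemma}\label{lem.top}
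\begin{enumerate}
\item If $M=\X/\Gamma$, then $M$ is finitely covered by $\BS^{n-1}\times\BS^1$.
\item Let $\Omega\subset\X$ be a domain homotopy equivalent to $\BS^{n-1}$, and let $h$ be the time-one map of a flow on $\Omega$. If $\langle h\rangle$ acts properly and cocompactly, then $\Omega/\langle h\rangle\cong\BS^{n-1}\times\BS^1$.
\item A lattice in $\BR^2\times K$ has a finite-index subgroup $\Gamma'\cong\BZ^2$ with $(\BR^2\times\BS^{n-2})/\Gamma'\cong\BT^2\times\BS^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Gamma$ has two ends, so it is virtually cyclic. Let $\Sigma=\BS^{n-1}\times\{0\}$. For every $g\in\tG$, the hypersurface $g\Sigma$ is compact and spacelike, hence a graph over $\BS^{n-1}$. Choose $\gamma\in\Gamma$ of infinite order with $\gamma\Sigma\cap\Sigma=\emptyset$. The region between these two graphs exhibits $\X/\langle\gamma\rangle$ as the mapping torus of a diffeomorphism of $\BS^{n-1}$. This diffeomorphism is isotopic to the identity because $\tG$ is connected.

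(2) The flow is proper, so $\Omega\cong\Sigma\times\BR$ and $\Omega/\langle h\rangle\cong\Sigma\times\BS^1$ for a homotopy sphere $\Sigma$. If $n\leq4$, then $\Sigma\cong\BS^{n-1}$ by the Poincar\'e conjecture. In general, $\Sigma$ is embedded in $\X\cong\BR^n\setminus\{0\}$. It therefore bounds a contractible manifold and is $h$-cobordant to $\BS^{n-1}$. For $n\geq5$, the product of this $h$-cobordism with $\BS^1$ is trivial by the $s$-cobordism theorem, since $\mathrm{Wh}(\BZ)=0$.

(3) A finite-index subgroup is the graph of a homomorphism from a lattice of $\BR^2$ to a torus in $K$. That homomorphism extends to $\BR^2$, and the extension trivializes the sphere bundle.
\end{proof}

\section{All eigenvalues of the holonomy have modulus one}\label{sec.distal}

In this section $N$ is one of $N_1,\dots,N_4$. For $N_1$, Lemma \ref{lem.equi} applies with $O=\X$, and $\delta$ is a diffeomorphism onto $\X$.

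\subsection{The developing image}

\begin{proposition}\label{prop.distal}
If $N$ is $N_2$, $N_3$, or $N_4$, then $\delta$ is injective. Up to a power of $\alpha$, its image $\Omega$ is $\X$, $P_0\cup S_0\cup P_1$, $P_0$, or $\X\setminus\Delta^-$.
\end{proposition}

\begin{proof}
For $N_2$, the orbits in $\X$ are $\Delta^-$ and $\X\setminus\Delta^-\cong\BR^n$. The preimage of the second is connected, since $\Delta^-$ has codimension at least two. By Proposition \ref{prop.action} it maps diffeomorphically onto $\X\setminus\Delta^-$. So $\delta$ is injective, with image $\X$ or $\X\setminus\Delta^-$.

Now let $N$ be $N_3$ or $N_4$. Each $P_i$ is an orbit, so each component of $\delta^{-1}(P_i)$ maps diffeomorphically onto $P_i$. Let $S_i^\circ$ be the open orbit in $S_i$, which is $S_i$ for $N_3$ and $S_i\setminus\Delta^-$ for $N_4$. Locally $P_i$ is one side of $S_i$, so a lift of $P_i$ has at most one boundary point over each point of $S_i^\circ$. By equivariance, its boundary over $S_i^\circ$ is empty or is one orbit mapping bijectively to $S_i^\circ$. The same holds over $S_{i-1}^\circ$. A lifted patch therefore has at most one neighbor in each direction.

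The complement of $\bigcup_i(P_i\cup S_i^\circ)$ has codimension at least two, so the preimage of this set is connected. It is thus a single chain of lifted patches, on which $\delta$ is injective. It follows that $\delta$ is injective.

The group $\Lambda=\Gamma\cap N$ is the stabilizer in $\Gamma$ of each $P_i$ and each $S_i$. These families are locally finite, so $\Lambda$ acts cocompactly on $\Omega\cap\overline{P_i}$ and on $\Omega\cap\overline{S_i}$. If $\Omega$ contains a vertex, then $\Lambda$ fixes it and is trivial. Each $\Omega\cap\overline{P_i}$ is then compact, so $\Omega$ is closed and equals $\X$.

Suppose $\Omega$ contains no vertex. If it meets no $S_i$, it is a patch. Otherwise $\Lambda$ acts freely, properly, and cocompactly on each nonempty $\Omega\cap S_i$. This set is either $S_i$, which has two ends, or $S_i\setminus\Delta^-\cong\BR^{n-1}$, which has one. So the same alternative holds for all such $i$.

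In the first alternative, we use an observation from \cite[\S4.1]{lm}. The closure of the lightcone of the origin of $P_i$ is a compact subset of $S_{i-1}\cup P_i\cup S_i$. It meets all its $\Lambda$-translates, because any two lightcones in Minkowski space meet. As $\Lambda$ is infinite, $\Omega$ cannot contain two consecutive cylinders. Hence $\Omega=P_i\cup S_i\cup P_{i+1}$ for some $i$.

In the second alternative, $\Omega=\theta^{-1}(I)\cong\BR^n$ for an interval $I$. Then $\Gamma$ has cohomological dimension $n$, while $\Lambda$ has cohomological dimension $n-1$. So $\Gamma$ contains an element $\zeta^kg$ with $g\in N$ and $k\neq0$, and this forces $I=\BR$.
\end{proof}

The domain $P_0\cup S_0\cup P_1$ consists of two contractible pieces glued along $S_0\simeq\BS^{n-2}$, so it is homotopy equivalent to $\BS^{n-1}$. In this case $\Gamma=\Lambda$ has two ends. A cyclic subgroup of finite index lies on a one-parameter subgroup of $N$, and Lemma \ref{lem.top}(2) gives case (2a) of Theorem \ref{mainthm}.

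\subsection{The contractible domains}

\begin{proposition}\label{prop.nil}
If $\Omega$ is $P_0$ or $\X\setminus\Delta^-$, then $M$ is finitely covered by a nilmanifold of degree at most $3$. In the second case $n$ is even.
\end{proposition}

\begin{proof}
The finitely generated group $\Gamma$ is discrete in the preimage of $N$, so it has polynomial growth. By Gromov's theorem \cite{gromov}, it is virtually nilpotent. After passing to a finite-index subgroup, $\Gamma$ is torsion-free and $\bar\Gamma<T\times U<N$, with $T$ a compact torus and $U$ unipotent. The preimage of $T\times U$ in $\tG$ is $L=\widetilde T\times U$, with $\widetilde T$ abelian. Unipotent subgroups of $G$ have degree at most $3$, and hence so does $\Gamma$. Its Mal'cev completion $H$ has dimension $n$, since $\Omega\cong\BR^n$.

Passing to a finite-index subgroup again, we may assume that either $\Gamma<L^0$, or $L=\langle\zeta\rangle\times L^0$ and $\Gamma$ has infinite image in $\langle\zeta\rangle$. We may also assume that the image of $\Gamma$ in $\widetilde T^0$ is torsion-free. The projection $\Gamma\to L^0$ then extends to a homomorphism $H\to L^0$.

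If $\Gamma<L^0$, this gives an action of $H$ on $\Omega$. It is proper because $\Gamma$ is cocompact in $H$. It is therefore free, and simply transitive by dimension. So $M\cong\Gamma\backslash H$.

Otherwise $\Gamma=\langle\gamma\rangle\ltimes\Gamma'$ with $\Gamma'=\Gamma\cap L^0$. Let $H'<H$ be the completion of $\Gamma'$. Then $\langle\gamma\rangle\ltimes H'$ acts properly and freely on $\Omega$. The quotient $\Omega/H'$ is a line, on which $\gamma$ acts as a translation. Choose a smooth section $c\colon\BR\to\Omega$ with $c(r+1)=\gamma c(r)$. The map $h'\gamma^r\mapsto h'c(r)$ is a $\Gamma$-equivariant diffeomorphism $H\to\Omega$, and again $M\cong\Gamma\backslash H$.

If $\Omega=\X\setminus\Delta^-$, then $\alpha$ preserves $\Omega$. In the first case it preserves the framing of $\Omega$ given by the Lie algebra of $H$. In the second it preserves the corresponding framing of the $H'$-orbits. It also preserves the orientation of $\Omega/H'$, where it commutes with a translation. Either way, $\alpha$ preserves orientation. So does the antipodal map of $\BS^{n-1}$, and $n$ is even.
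\end{proof}

\section{The holonomy centralizes a hyperbolic flow}\label{sec.chambers}

\subsection{The group $N_5$}\label{sec.N5}

Lemma \ref{lem.equi} applies with $O=W$, so the connected set $\delta^{-1}(W)$ covers $W$.

Suppose the developing image meets $\Delta^+$ or $\Delta^-$. Then the covering is trivial: $W$ is simply connected if $n\geq4$, and for $n=3$ its fundamental group is generated by a small loop around either photon. So $\delta$ is injective. By Proposition \ref{prop.action} the image contains the whole photon. The group $\Gamma$ acts properly and cocompactly on this line, so it has two ends. The image is therefore not $\X\setminus\Delta^\pm\cong\BR^n$, and it must be $\X$.

Otherwise $\delta$ is the universal covering of $W\cong\BR^2\times\BS^{n-2}$. For $n\geq4$, the group $\Gamma$ is a lattice in $\BR^2\times K$, and Lemma \ref{lem.top}(3) gives case (3). For $n=3$, the group $\pi_1(M)$ acts on $\tM\cong\BR^3$ by translations, which gives case (5).

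\subsection{Chambers and their stabilizer}

For the remaining four groups, write $N=B\times N'$ as in Proposition \ref{prop.list}, so that $B$ is $A$, $A'$, or $\{\psi^r\}$. Define a polynomial $\chi$ by
$$\begin{array}{c|cccc}
N&N_6&N_7&N_8&N_9\\ \hline
\chi&x_0y_0x_1y_1&x_1y_0&x_0y_0&x_0y_0x_1
\end{array}$$
A \emph{chamber} is a component of $\{\chi\neq0\}$ in $\X$, and a \emph{lifted chamber} is a component of $\{\chi\neq0\}$ in $\tM$. Each chamber lies in a Minkowski patch, is preserved by $N$, and is moved by every nontrivial power of $\zeta$. Both families are locally finite, since $\{\chi\neq0\}$ is locally semialgebraic.

\begin{proposition}\label{prop.chambers}
\begin{enumerate}
\item If $N\neq N_7$, then $x_0y_0>0$ somewhere on $\tM$.
\item The group $N$ itself acts on $\tM$, and $\delta$ maps each lifted chamber diffeomorphically onto a chamber.
\item The group $\Lambda=\pi_1(M)\cap N$ of diffeomorphisms of $\tM$ is the stabilizer in $\pi_1(M)$ of every lifted chamber, and it acts cocompactly on the closure of each.
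\item $\Lambda$ projects isomorphically onto a discrete subgroup of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise $x_0y_0<0$ everywhere, because $\delta$ is open. Let $f(w)$ be $|z|^2$ for $N_6$, the square of the invariant time coordinate for $N_8$, and $x_1^2$ for $N_9$. Then $f(w)/|2x_0y_0|$ descends to $M$ and attains a maximum. But $w/\sqrt{|2x_0y_0|}$ is a submersion to de Sitter space $\{\langle w,w\rangle=1\}$, on which $f$ has no local maximum.

(2) Lemma \ref{lem.equi} applies to $O=\{\chi\neq0\}$. This is immediate for $N_6$ and $N_8$. An element of $N_7$ has norm comparable to $e^{|r|}(1+|s|)$, and it sends $x$ to $e^r(x_0+sx_1,x_1)$ and $y$ to $e^{-r}(y_0,y_1-sy_0)$. An element of $N_9$ has norm comparable to $e^{|r|}+|u|^2$, and one uses \eqref{eq.R}. So lifted chambers cover chambers.

Normalizing one coordinate to $\pm1$ and solving $q=0$ for its partner shows that the chambers are contractible, with two possible exceptions. For $N_6$, those with $x_0y_0<0$ and $x_1y_1<0$ are components of $\BR^3\times\BS^{n-3}$. For $N_8$, those with $x_0y_0<0$ are copies of $\BR^2\times\BS^{n-2}$. In both cases $N'$ rotates the sphere factor in the standard way. So the orbit map $\pi_1(N)\to\pi_1(C)$ is onto for every chamber $C$.

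By (1), some lifted chamber covers a contractible chamber. The kernel of the universal covering of $N$ acts trivially on that lifted chamber, hence on $\tM$. So $N$ acts on $\tM$. All loops in chambers then lift to loops, which proves (2).

(3) If $\gamma\in\pi_1(M)$ preserves a lifted chamber, its holonomy is an element $g\in N$. By (2), $\gamma$ and $g$ agree on the lifted chamber, and so everywhere. Conversely, $N$ preserves every lifted chamber. Cocompactness follows from local finiteness and the compactness of $M$.

(4) As $\Lambda$ acts freely and properly, it is enough to find a point of $\tM$ fixed by $N'$. For $N_6$ and $N_8$ there is one in each lifted chamber with $x_0y_0>0$. For $N_7$ there is one in every lifted chamber. For $N_9$, take a sequence in a lifted chamber with $x_0y_0>0$ along which the invariant $x_1^2/(x_0y_0)$ tends to $0$. By (3), we may assume that it converges in $\tM$. At the limit, $x_1=0$ and $x_0y_0\geq0$, so $z=0$. By \eqref{eq.R}, the limit is fixed by $R$.
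\end{proof}

\begin{lemma}\label{lem.escape}
Let $c\colon[0,\ell)\to\tM$ be a path such that $\delta\circ c$ extends to an analytic path on $[0,\ell]$ which meets a chamber. Then there are $t_k\to\ell$ and $\lambda_k\in\Lambda$ such that $\lambda_kc(t_k)$ converges. If $c$ has no limit at $\ell$, then $\lambda_k\to\infty$.
\end{lemma}

\begin{proof}
By analyticity, $c$ eventually stays in one lifted chamber, so Proposition \ref{prop.chambers}(3) applies. If $\lambda_k$ has a constant subsequence, then $c$ accumulates at a point as $t\to\ell$. Since $\delta\circ c$ converges and $\delta$ is a local diffeomorphism, $c$ converges to that point.
\end{proof}

\begin{corollary}\label{cor.cover}
Let $O$ be $\X$, $W$, or $\{x_0y_0\neq0\}$. Suppose that no sequence $\lambda_kp_k$, with $p_k$ convergent in $O$ and $\lambda_k\to\infty$ in $\Lambda$, converges to a point of $\delta(\tM)$. Then each component of $\delta^{-1}(O)$ covers a component of $O$.
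\end{corollary}

\begin{proof}
Pull back a complete analytic Riemannian metric from $O$. By Lemma \ref{lem.escape}, geodesics issuing from a point of a lifted chamber are defined for all time. By the Hopf--Rinow theorem each component is complete, so the local isometry $\delta$ is a covering on it.
\end{proof}

\begin{proposition}\label{prop.cases}
After composing $\delta$ with a conformal transformation normalizing $N$, one of the following holds:
\begin{enumerate}[(i)]
\item $\Lambda=1$, and $\delta$ is a diffeomorphism onto $\X$.
\item $B$ is $A$ or $A'$, and $\Lambda\cong\BZ^2$.
\item $B$ is $A$ or $A'$, and $\Lambda$ is generated by $h=(g,k)\in B\times K$, where both eigenvalues of $g$ exceed $1$.
\item $N\neq N_7$, and $\Lambda$ is generated by $h=\psi^\lambda g$, where $\lambda>0$ and $g\in N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Lambda=1$, apply Corollary \ref{cor.cover} with $O=\X$. Suppose $\Lambda$ is infinite cyclic. We may invert the generator. For $N_6$, we may also exchange $x_i$ with $y_i$, or exchange the two indices. This leads to (iii) or (iv), unless $N=N_7$ and the generator projects to a unipotent element of $A'$.

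In that case $\Lambda$ lies in a connected group fixing the photon $\{x_1=y_0=0\}$ pointwise, so $\delta(\tM)$ avoids this photon. The function $|z|^2/(x_1^2+y_0^2)$ is then continuous on $\tM$ and $\Lambda$-invariant. It is unbounded on every lifted chamber, contrary to Proposition \ref{prop.chambers}(3).
\end{proof}

The next three sections treat (ii), (iii), and (iv). In the last two, $h$ lies on a one-parameter subgroup $\{h^r\}$ of $N$, and the fixed points of this flow are outside $\delta(\tM)$.

\section{The chamber stabilizer has rank two}\label{sec.rank2}

Here $\Lambda$ is cocompact in $N$. So $B\cong\BR^2$ acts properly, and thus freely, on $\tM$. It commutes with $\pi_1(M)$.

\subsection{The space of orbits}

Let $\X^{\rm reg}$ be the set on which $B$ acts locally freely; it contains $\delta(\tM)$. For $B=A$, it is the set where at most one of $x_0,y_0,x_1,y_1$ vanishes. For $B=A'$, it is the complement of the three photons $\Delta^+$, $\Delta^-$, and $\{x_1=y_0=0\}$.

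Let $Y\cong\BS^{n-2}$ be the quotient of $(\BR\times\BR^{n-2})\setminus\{0\}$ by $(a,z)\sim(r^2a,rz)$, $r>0$. Define a map $F\colon\X^{\rm reg}\to Y$ and an interval $J$ by
$$\begin{array}{lll}
F=[x_0y_0-x_1y_1:z],& J=(0,\pi/2)&\text{if }B=A,\\
F=[x_1y_0:z],& J=(0,\pi)&\text{if }B=A'.
\end{array}$$
The map $F$ is $B$-invariant and $K$-equivariant. The group $B/\{\phi^r\}$ is simply transitive on $J$, and $F=[-v:z]$ over the midpoint of $J$. By \eqref{eq.flows}, $W_J$ is therefore $N$-equivariantly diffeomorphic to $B\times Y$, with $F$ as the second projection.

Consider the following symmetries, which normalize $B$ and preserve $F$. For $A$, they are generated by $(x_i,y_i)\mapsto(-x_i,-y_i)$ and $x_i\leftrightarrow y_i$, for $i=0,1$. For $A'$, they are generated by $(x,y)\mapsto(-x,-y)$ and $(x_0,x_1,y_0,y_1)\mapsto(y_1,y_0,x_1,x_0)$. The images of $W_J$ under their lifts cover $\X^{\rm reg}$. Thus $\X^{\rm reg}$ is a principal $B$-bundle over a non-Hausdorff manifold, which $F$ maps to $Y$ by a local diffeomorphism.

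\begin{lemma}\label{lem.orbitspace}
The induced map $\tM/B\to Y$ is the universal covering.
\end{lemma}

\begin{proof}
It is a local diffeomorphism from a simply connected Hausdorff manifold. The pullback of a $K$-invariant metric is preserved by the cocompact action of $\pi_1(M)$, so it is complete.
\end{proof}

The set $\{\chi=0\}\cap\X^{\rm reg}$ is the preimage of a union of disjoint $(n-3)$-spheres in $Y$. We label each sphere by the product of coordinates which vanishes over it. For $A$ there are two spheres, labeled $x_0y_0$ and $x_1y_1$. For $A'$ there is one, labeled $x_1y_0$. At a point of $\X^{\rm reg}$ over such a sphere, exactly one factor of the label vanishes.

\begin{theorem}\label{thm.rank2}
If $n\geq4$, then up to one of the symmetries above, $\delta$ is a diffeomorphism onto $W_J$. The manifold $M$ is finitely covered by $\BS^{n-2}\times\BT^2$.
\end{theorem}

\begin{proof}
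By Lemma \ref{lem.orbitspace}, $\tM$ is a principal $B$-bundle over $Y$. The preimage of each labeled sphere is connected, so the same factor vanishes along all of it. The other factor then vanishes nowhere on $\tM$. After applying a symmetry, $\delta$ takes values in $W_J$. It is a map of principal bundles over $Y$, hence a diffeomorphism. Since $\Gamma$ preserves $W_J$, it lies in $N$, and Lemma \ref{lem.top}(3) applies.
\end{proof}

Conversely, every lattice of $B$ has a closed quotient of $W_J$.

\subsection{Dimension three}

For $n=3$, the labeled spheres are pairs of points on the circle $Y$, and the vanishing factor can differ from one point to the next. Let $\cdots<m_0<m_1<\cdots$ be the preimages of the labeled points in the universal cover $\BR$ of $Y$. A \emph{word} $\omega$ is a choice, for each $j\in\BZ$, of one factor of the label of $m_j$.

Given $\omega$ and a chamber over $(m_0,m_1)$, there is a unique lift $\BR\to\X^{\rm reg}/B$ through that chamber along which the chosen coordinate changes sign at each $m_j$. Indeed, either crossing can be made inside one of the images of $W_J$. Pulling back $\X^{\rm reg}$ gives a principal $B$-bundle $\tM_\omega\to\BR$, together with an equivariant local diffeomorphism $\tM_\omega\to\X$.

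Call $\omega$ \emph{periodic} if it is invariant under a nontrivial deck translation of $\BR\to Y$. After two periods all signs are restored. So some nontrivial deck translation lifts to a bundle automorphism $\sigma$ of $\tM_\omega$ covering a power of $\zeta$.

\begin{definition}\label{def.word}
A \emph{word torus} is the quotient of $\tM_\omega$ by a cocompact lattice in $B\times\langle\sigma\rangle$, for a periodic word $\omega$ and such a $\sigma$.
\end{definition}

A word torus is conformally flat, with abelian holonomy. It is a principal $\BT^2$-bundle over a circle, so it is diffeomorphic to $\BT^3$.

\begin{theorem}\label{thm.words}
If $n=3$ and $\Lambda\cong\BZ^2$, then $M$ is a word torus.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.orbitspace}, $\tM=\tM_\omega$, where $\omega$ records the vanishing coordinates. As $K$ is trivial, $\pi_1(M)$ acts on $\tM/B=\BR$ by deck translations. This action is cocompact, preserves $\omega$, and has kernel $\Lambda$. Let $\gamma$ generate $\pi_1(M)/\Lambda$, and write its holonomy as $\zeta^kb$ with $b\in B$. Put $\sigma=b^{-1}\gamma$. Then $\pi_1(M)$ is a cocompact lattice in $B\times\langle\sigma\rangle$.
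\end{proof}

\section{The chamber stabilizer is cyclic with two expanding eigenvalues}\label{sec.caps}

Let $h=(g,k)$ be as in Proposition \ref{prop.cases}(iii). It expands $x$ and contracts $y$. Consequently:
\begin{equation}\label{eq.attract}
\parbox{0.85\textwidth}{If $p_j$ converges in $\X\setminus\Delta^\mp$ and $m_j\to\pm\infty$, then $h^{m_j}p_j$ is bounded and accumulates only on $\Delta^\pm$.}
\end{equation}
Moreover, for a suitable constant $c_0$, every $\langle h\rangle$-orbit in $W$ meets the set
$$W^1=\{c_0^{-1}\leq|x|/|y|\leq c_0\},$$
which is closed in $\X$. The map $h$ acts on both $\theta$ and $\eta$ by the lift to $\BR$, with fixed points, of the action of $g$ on directions. We denote this lift by $g$ as well.

\subsection{Capped domains}

Suppose $g$ is not scalar, and let $I$ be a component of the complement of its fixed set in $\BR$. The sets $\theta^{-1}(I)$ and $\eta^{-1}(I)$ will be called \emph{caps}. They are $N$-invariant and diffeomorphic to $\BR^n$. The \emph{core} of a cap is its intersection with $\Delta^+$ or $\Delta^-$, respectively.

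The \emph{free end} of $\theta^{-1}(I)$ is the endpoint of $I$ from which $g|_I$ repels. The free end of $\eta^{-1}(I)$ is the endpoint to which $g|_I$ attracts. A cap is a \emph{bottom} or \emph{top} cap according as its free end is the lower or upper endpoint.

\begin{definition}\label{def.capped}
Let $\cC_0=f_0^{-1}(I_0)$ be a bottom cap with free end $a$, and $\cC_1=f_1^{-1}(I_1)$ a top cap with free end $b$, where $f_0,f_1\in\{\theta,\eta\}$. Suppose that
$$Z=\{p\in W:\ f_0(p)>a,\ f_1(p)<b\}$$
contains $\cC_0\cap W$ and $\cC_1\cap W$. Then $\cC_0\cup Z\cup\cC_1$ is a \emph{capped domain} for $h$.
\end{definition}

By \eqref{eq.strip}, the condition holds whenever $I_1$ lies far enough above $I_0$. So one element $h$ has capped domains of arbitrarily large extent in time. The simplest example has $f_0=f_1=\theta$ and adjacent intervals; it is a punctured Minkowski patch.

\begin{proposition}\label{prop.capped}
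The group $\langle h\rangle$ acts properly and cocompactly on each capped domain $\Omega$, with quotient $\BS^{n-1}\times\BS^1$.
\end{proposition}

\begin{proof}
Suppose $p_j\to p$ and $h^{m_j}p_j\to p'$, with $p,p'\in\Omega$ and $m_j\to+\infty$. By \eqref{eq.attract}, $p'\in\Delta^+$ or $p\in\Delta^-$. The two cases are symmetric, so assume the first. Then $p'$ is in the core of a cap $\cC_i=\theta^{-1}(I_i)$, and $\theta(p_j)$ tends to the free end $e$ of $\cC_i$. But $\theta$ does not take the value $e$ on $\Omega\setminus\Delta^-$. So $p\in\Delta^-$, and $p$ is in the core of the other cap. By \eqref{eq.strip}, $0\leq e-\eta(p)\leq\pi$, and there is a point of $W$ with $\theta=e$ and $\eta=\eta(p)$. This point lies in the other cap but not in $Z$, a contradiction. The action is therefore proper.

The action on the cores is cocompact. Given a sequence in $Z$, move it into $W^1$ by powers of $h$. Since $\Omega$ is bounded, a subsequence converges to some $p\in W$. If $p\notin Z$, then $f_i(p)$ is the free end of $\cC_i$ for some $i$, and the subsequence eventually lies in $\cC_i$. Apply further powers of $h$ to bring $f_i$ into a fixed compact subset of $I_i$. By \eqref{eq.attract} and the definition of the free end, the resulting sequence accumulates on the core. The action is thus cocompact.

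Each $\rho$-orbit in $W$ meets $\cC_0$, $\cC_1$, and $Z$ in nonempty intervals. The inclusions $\cC_i\cap W\subset Z\subset W\simeq\BS^{n-2}$ are therefore homotopy equivalences. So $\Omega$ is the union of the two contractible open sets $\cC_i\cup Z$, whose intersection is $Z$. It follows that $\Omega\simeq\BS^{n-1}$, and Lemma \ref{lem.top}(2) applies.
\end{proof}

\subsection{The developing image}

\begin{theorem}\label{thm.caps}
Either $\delta$ is the universal covering of $W$, or $\delta$ is a diffeomorphism onto a capped domain and $\Gamma=\langle h\rangle$.
\end{theorem}

\begin{proof}
If $\delta(\tM)$ avoids $\Delta^+\cup\Delta^-$, then \eqref{eq.attract} and Corollary \ref{cor.cover} give the first alternative. Assume that it meets these photons. It avoids the fixed points of $\{h^r\}$, so $g$ is not scalar. Each point over $\Delta^\pm$ lies on an orbit of $\{h^r\}$ which maps diffeomorphically onto a core.

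The resulting section $s$ over the core extends over the whole cap. Indeed, for a core in $\Delta^+$, it extends to a neighborhood, which by \eqref{eq.flows} can be chosen forward invariant under $\phi$. Then set $s(p)=\phi^{-r}s(\phi^rp)$ for large $r$. For $\Delta^-$, reverse $\phi$. Call the image of a section over a cap a \emph{lifted cap}. Lifted caps are open and $N$-invariant, and they contain all points over $\Delta^+\cup\Delta^-$.

The set $\hat W=\delta^{-1}(W)$ is connected. It carries the local flow lifted from $\rho$, along which $\theta$ and $\eta$ both increase at unit speed. Let $\ell(p)\in(0,\infty]$ be the forward lifetime of $p\in\hat W$. The function $\ell$ is lower semicontinuous.

\emph{Step 1: If $\ell(p)<\infty$, the orbit $c$ of $p$ meets a lifted top cap.}
By Lemma \ref{lem.escape}, $h^{m_j}c(t_j)$ converges for some $t_j\to\ell(p)$ and $|m_j|\to\infty$. Suppose $m_j\to+\infty$. By \eqref{eq.attract}, the limit lies in a lift of a cap $\theta^{-1}(I)$, and this lift contains $c(t_j)$ for large $j$. Since $g^{m_j}\theta(c(t_j))$ converges in $I$, the values $\theta(c(t_j))$ tend to the free end. They do so from below, so the cap is a top cap. If $m_j\to-\infty$, the same argument applies with $\eta$.

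\emph{Step 2: If the orbit $c$ of $p$ meets a lift $\hat\cC$ of a top cap $f^{-1}(I)$ with free end $b$, then $\ell(p)=b-f(p)$.}
The orbit continues in $\hat\cC$ as long as $f<b$. Say $f=\theta$. Fix $\theta_0\in I$, and for large $j$ choose $t_j$ with $\theta(c(t_j))=g^{-j}\theta_0$. By \eqref{eq.attract}, $h^jc(t_j)$ converges to the point over the core of $\hat\cC$ where $\theta=\theta_0$. Since $\Lambda$ acts properly, $c(t_j)$ cannot converge. So the orbit does not reach $\theta=b$. The case $f=\eta$ is symmetric.

\emph{Step 3: If there is a lifted top cap, it is unique, and every orbit in $\hat W$ ends in it.}
The set $U(\hat\cC)\subset\hat W$ of points whose orbits meet $\hat\cC$ is open. Suppose that $U(\hat\cC)$ meets $U(\hat\cC')$, for two lifted top caps. By Step 2, $b-f=b'-f'$ on an open set. As $\theta-\eta$ is constant on no open set, $f=f'$ and $b=b'$. The two lifts then lie over the same cap and contain the final segment of a common orbit, so they coincide.

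Now let $p\in\hat W$ be in the closure of $U(\hat\cC)$. By Step 2 and semicontinuity, $\ell(p)<\infty$. By Step 1, $p$ lies in some $U(\hat\cC')$, and by the previous paragraph $\hat\cC'=\hat\cC$. So $U(\hat\cC)$ is closed as well as open, and it equals $\hat W$.

The three steps hold equally for backward orbits and bottom caps. Some lifted cap exists; say it is a top cap $\hat\cC_1$, over $\cC_1$. Two points of $\hat W$ with the same image have the same lifetime, and shortly before it ends both have flowed into $\hat\cC_1$. They are therefore equal, and $\delta$ is injective.

The group $\pi_1(M)$ permutes the lifted top caps, so $\Gamma$ preserves $\cC_1$. Hence $\Gamma<N$ and $\Gamma=\langle h\rangle$. A compact set meets finitely many closed chambers, so $\delta(\tM)$ is bounded. Backward lifetimes are then finite, and there is also a unique lifted bottom cap, over some $\cC_0$. Every $\rho$-orbit in $W$ meets $\cC_1$, so Step 2 and its backward version give $\delta(\hat W)=Z$, in the notation of Definition \ref{def.capped}. This set contains $\cC_0\cap W$ and $\cC_1\cap W$, and $\delta(\tM)=\cC_0\cup Z\cup\cC_1$.
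\end{proof}

\begin{proposition}\label{prop.nocaps}
In the first alternative of Theorem \ref{thm.caps}, $M$ is finitely covered by $\BS^{n-2}\times\BT^2$.
\end{proposition}

\begin{proof}
The image of $W$ in $E$ is $\BS^1\times(\BR^{n-1}\setminus\{0\})$. Let $\Pi$ be its fundamental group, which is $\BZ$ if $n\geq4$ and $\BZ^2$ if $n=3$. Then $\pi_1(M)<\Pi\times N$. The group $\Pi$ permutes the lifted chambers freely, with finitely many orbits, while $N$ preserves each of them. So $\pi_1(M)$ projects onto a finite-index subgroup $\Pi'<\Pi$, with kernel $\langle h\rangle$. Its commutators lie in $\Lambda\cap K=1$. After passing to a finite cover, $\pi_1(M)$ has a basis consisting of $h$ and elements $\pi_in_i$. Here the $\pi_i$ form a basis of $\Pi'$, and $h,n_i\in B\times T$ for a torus $T<K$.

Inside $B\times T$, deform each $n_i$ to $1$, and deform $h$ to $\phi^1$ while keeping both eigenvalues of $g$ greater than $1$. This gives an action on $\tM\times[0,1]$. It is proper: a compact set meets finitely many lifted chambers, which bounds the exponents of the $\pi_in_i$, and then the growth of $|x|/|y|$ bounds the exponent of $h$. It is cocompact, because the closure of a lifted chamber meets $\delta^{-1}(W^1)$ in a compact set, and $c_0$ can be chosen uniformly. By Ehresmann's fibration theorem, $M\cong\tM/(\Pi'\times\langle\phi^1\rangle)\cong\BS^{n-2}\times\BT^2$.
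\end{proof}

\section{The chamber stabilizer is cyclic with one expanding eigenvalue}\label{sec.homothety}

Let $h=\psi^\lambda g$ be as in Proposition \ref{prop.cases}(iv). Then $\|g^m\|=O(1+m^2)$. Either $g$ generates a relatively compact group, or $g\in R$ is parabolic. In the parabolic case, every $g$-orbit of null rays in $\BR^{n-1,1}$ converges to the ray of $\xi$ or of $-\xi$.

\subsection{Homothety domains}

Call the components of $\{x_0y_0\neq0\}$ in $\X$ \emph{regions}. Those with $x_0y_0>0$ are \emph{diamonds}, and are contractible. Those with $x_0y_0<0$ are \emph{de Sitter regions}, diffeomorphic to $\BR^2\times\BS^{n-2}$. The rest of $\X$ consists of:
\begin{itemize}
\item \emph{tips}, where $w=0$;
\item \emph{corners}, the components of $\{x_0=y_0=0\}$, each of which is the sphere of rays in one half of the null cone of $\BR^{n-1,1}$;
\item \emph{faces}, the components of the set where $w\neq0$ and exactly one of $x_0,y_0$ vanishes.
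\end{itemize}
A face is a copy of half of the null cone, and its rays are the $\psi$-orbits. It separates a diamond from a de Sitter region, and a collar of it in the latter is a homotopy equivalence. A diamond has one corner, and a de Sitter region has two. At each of its corners, a region has one face in $\{x_0=0\}$ and one in $\{y_0=0\}$.

\begin{definition}\label{def.homothety}
A \emph{homothety domain} is the union of a de Sitter region, one of its two faces at each corner, and the two diamonds beyond these faces.
\end{definition}

If the same coordinate vanishes on both faces, the domain is a punctured Minkowski patch, and its quotients are Hopf manifolds.

\begin{lemma}\label{lem.corner}
Let $p_j$ be points of a region with coordinates $(x_0,y_0,w_j)$, where $|x_0|$ and $|y_0|$ are comparable to $\epsilon_j\to0$, and $w_j=\nu_j+O(\epsilon_j)$ for null vectors $\nu_j$ of norm one. Suppose $h^{m_j}p_j$ converges to a point $p$ which is not a tip. Then the direction of $w(p)$ is the limit of the directions of $g^{m_j}\nu_j$. In particular, if $p_j$ tends to a corner, then $p$ lies on that corner or on a face at that corner.
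\end{lemma}

\begin{proof}
As $p$ is not a tip, $\epsilon_je^{\lambda|m_j|}=O(1+m_j^2)$. Hence $m_j=O(|\log\epsilon_j|)$. The error $g^{m_j}(w_j-\nu_j)$ is $O(\epsilon_j(1+m_j^2))$, while $|g^{m_j}\nu_j|^{-1}=O(1+m_j^2)$. The relative error therefore tends to $0$.
\end{proof}

\begin{proposition}\label{prop.homothety}
The group $\langle h\rangle$ acts properly and cocompactly on each homothety domain $\Omega$, with quotient $\BS^{n-1}\times\BS^1$.
\end{proposition}

\begin{proof}
On each component of $\{x_0\neq0\}$, the map $h$ is a linear contraction toward a tip. The same is true of $h^{-1}$ on $\{y_0\neq0\}$. In particular, the action on each face is cocompact.

Take a sequence in one of the three regions of $\Omega$, and move it by powers of $h$ so that $|x_0|$ and $|y_0|$ are comparable. A subsequence converges in the region or tends to a corner. In the second case, suppose the face of $\Omega$ at that corner lies in $\{y_0=0\}$; the other case is symmetric. Apply positive powers of $h$ until $|x_0|$ is comparable to $|w|$. Then $y_0/x_0\to0$, and by Lemma \ref{lem.corner} the sequence accumulates on that face. So the action is cocompact.

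Suppose $p_j\to p$ and $h^{m_j}p_j\to p'$, with $p,p'\in\Omega$ and $m_j\to+\infty$. After a perturbation and passage to a subsequence, all $p_j$ lie in one region. Neither limit is a tip, so $x_0(p)=0=y_0(p')$. Thus $p$ and $p'$ lie on different faces of $\Omega$, and so at different corners. Take iterates of the $p_j$ with $|x_0|$ comparable to $|y_0|$. They cannot accumulate inside the region, since $p$ would then be a tip or lie in the region. A subsequence therefore tends to a corner, and Lemma \ref{lem.corner} puts both $p$ and $p'$ at that corner. This contradiction proves properness.

The union of the de Sitter region with one face and the adjacent diamond is contractible. So $\Omega$ is the union of two contractible open sets whose intersection is homotopy equivalent to $\BS^{n-2}$. Lemma \ref{lem.top}(2) now applies.
\end{proof}

\subsection{The developing image}

The tips are fixed by $N$, so they are not in $\delta(\tM)$. By Corollary \ref{cor.cover}, each component of the preimage of a region covers that region.

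\begin{lemma}\label{lem.face}
Let $s$ be a section of $\delta$ over a region $Q$, and let $\Sigma$ be a corner of $Q$. Then $s$ extends continuously over one of the two faces of $Q$ at $\Sigma$.
\end{lemma}

\begin{proof}
The set of points of a face over which $s$ extends is open and $N$-invariant. For the two faces, these sets thus correspond to open, $g$-invariant sets of directions $O_x,O_y\subset\Sigma$. Near a point $p$ of a face or a corner, $Q$ is a half-space or a quadrant, so small neighborhoods of $p$ meet $Q$ in connected sets. Hence $s$ extends near $p$ as soon as $s(p_j)$ converges for one sequence $p_j\to p$ in $Q$.

Let $\nu\in\Sigma$. Choose an analytic path $p(\epsilon)=(\pm\epsilon,\pm\epsilon,\nu+O(\epsilon))$ which lies in $Q$ for $\epsilon>0$ and meets a chamber. By Lemma \ref{lem.escape}, $s(h^{m_j}p(\epsilon_j))$ converges for some $\epsilon_j\to0$ and $m_j\in\BZ$. By Lemma \ref{lem.corner}, the directions $g^{m_j}\nu$ converge to a point of $O_x\cup O_y$. This set is open and $g$-invariant, so it contains $\nu$. Thus $O_x\cup O_y=\Sigma$.

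If $g$ is parabolic, whichever of $O_x$ and $O_y$ contains its fixed point is all of $\Sigma$. Otherwise, choose $m_j\to+\infty$ with $g^{m_j}\to1$. Suppose $\nu\in O_x\cap O_y$, and take $p_j=(\pm e^{-\lambda m_j},\pm1,w_j)\in Q$ with $w_j\to\nu$. Then $p_j\to(0,\pm1,\nu)$ and $h^{m_j}p_j\to(\pm1,0,\nu)$. Both $s(p_j)$ and $h^{m_j}s(p_j)$ converge, which contradicts the properness of $\Lambda$. So $O_x$ and $O_y$ are disjoint. As $\Sigma$ is connected, one of them equals $\Sigma$.
\end{proof}

\begin{theorem}\label{thm.homothety}
The map $\delta$ is a diffeomorphism onto a homothety domain, and $\Gamma=\langle h\rangle$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.chambers}(1), there is a section over some diamond. By Lemma \ref{lem.face}, it extends over a face, and so over a collar of that face in the adjacent de Sitter region $Q$. The collar carries $\pi_1(Q)$, so the section extends over $Q$. Apply Lemma \ref{lem.face} at the other corner of $Q$, and extend over the diamond beyond the resulting face. We obtain an equivariant section over a homothety domain $\Omega$.

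The image of this section is open in $\tM$. By Proposition \ref{prop.homothety}, it projects to a compact subset of the manifold $\tM/\Lambda$, so it is also closed. It is therefore all of $\tM$. Since $\Omega$ is bounded, $\Gamma<N$, and so $\Gamma=\langle h\rangle$.
\end{proof}

\section{Conclusion of classification, including non-Kleinian examples}

\subsection{Proof of Theorem \ref{mainthm}}

By Proposition \ref{prop.list}, we may assume that $\bar\Gamma$ lies in one of $N_1,\dots,N_9$. Whenever $\delta$ is a diffeomorphism onto $\X$, Lemma \ref{lem.top}(1) gives case (1). Otherwise, for $N_1,\dots,N_4$, Section \ref{sec.distal} gives (2a) or (4), and for $N_5$, \S\ref{sec.N5} gives (3) or (5). For the other four groups, we follow Proposition \ref{prop.cases}:
\begin{itemize}
\item (ii) leads to (3) or (5), by Theorems \ref{thm.rank2} and \ref{thm.words};
\item (iii) leads to (2c), (3), or (5), by Theorem \ref{thm.caps} and Propositions \ref{prop.capped} and \ref{prop.nocaps};
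\item (iv) leads to (2b), by Theorem \ref{thm.homothety} and Proposition \ref{prop.homothety}.
\end{itemize}

It remains to see that everything occurs. For $\X$ take $\Gamma=\langle\zeta\rangle$, for $W$ take $\langle\zeta,\phi^1\rangle$, and for $P_0$ take a lattice of translations. The other domains $W_J$ and the word tori were realized in Section \ref{sec.rank2}. The capped and homothety domains were realized in Propositions \ref{prop.capped} and \ref{prop.homothety}. A timelike translation has a closed quotient of $P_0\cup S_0\cup P_1$, by \cite[Sec 7.6.3]{frances.these} or \cite[\S4.2]{lm}. Closed quotients of $\X\setminus\Delta^-$ with unipotent holonomy are constructed for even $n$ in \cite[\S5.4]{lm}. \qed

\medskip

Corollary \ref{cor.top} follows, because passing to a finite cover does not change $\delta$.

\subsection{Proof of Theorem \ref{thm.sharp}}

(1) Take $n=3$ and $B=A'$. All the points $m_j$ have the label $x_1y_0$, and they lie alternately in $\{z>0\}$ and $\{z<0\}$. Let $\omega$ be the periodic word which repeats
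$$x_1,\ x_1,\ y_0,\ y_0,$$
starting from a chamber $C$ at a point with $z>0$. After the first two crossings, the lifted chamber again lies over $C$. The first lift of $C$ has, over $z>0$, a boundary orbit on which $x_1=0$. The only boundary orbit of the second lift over $z>0$ has $y_0=0$. A path in $C$ which ends on the image of the first orbit lies in the developing image. It lifts starting from the first lift of $C$, but not from the second. So the developing map of a corresponding word torus is not a covering of its image, whereas that of a Kleinian manifold always is.

(2) On Minkowski space with the form $2x_1y_1+z_1^2+z_2^2$, consider the similarity
$$\gamma(x_1,z_1,z_2,y_1)=(\kappa^3x_1,\ \kappa z_1,\ \kappa z_2,\ \kappa^{-1}y_1),\qquad \kappa=\tfrac12(3+\sqrt5).$$
Since $\kappa^{\pm1}$ are the eigenvalues of an element of $\SL(2,\BZ)$, it normalizes a lattice $L$ of translations of the $(z_2,y_1)$-plane. It expands the $(x_1,z_1)$-plane. The discrete solvable group $\Gamma=\langle\gamma\rangle\ltimes L$ therefore acts freely, properly, and cocompactly on $\Omega=\{(x_1,z_1)\neq0\}$.

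Now $\pi_1(\Omega)=\BZ$, and $\Gamma$ acts trivially on this group and preserves the contractible set $\{z_1=0,\ x_1>0\}$. So $\pi_1(\Omega/\Gamma)=\BZ\times\Gamma$. Let $M$ be the double cover corresponding to $2\BZ\times\Gamma$. Its developing map is the universal covering of $\Omega$, but $\pi_1(M)$ does not contain the deck group of this covering. Hence $M$ is not Kleinian. Finally, $\pi_1(M)$ has exponential growth, so no finite cover of $M$ appears in Corollary \ref{cor.top}. \qed

\end{document}
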